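\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,url,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Inn{\mathrm{Inn}}
\def\Mat{\mathrm{Mat}_3}
\def\Z{\mathbb Z}
\def\F{\mathbb F_2}
\def\R{\mathcal R}
\def\LR{\mathcal{LR}}
\def\tOS{t\mathcal{OS}}
\def\J{\mathcal J}
\def\dinv{d_{\mathrm{inv}}}
\def\eps{\varepsilon}
\def\setof#1#2{\{#1\,:\,#2\}}

\title{The length of orbit series in locally reductive quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatto, Crans, Nasybullov and Whitney proved the strict inclusions $\R_n\subset\tOS_n\subset\LR_n$ between the $n$-reductive quandles, the quandles whose orbit series trivialize in $n$ steps, and the $n$-locally reductive quandles. They asked how the three indices of a finite quandle are related. We prove that $\LR_2\cap\R_i\subseteq\tOS_j$ if and only if $i<2^j$. We show that the greatest length of an orbit series in an involutory quandle from $\LR_k\cap\R_i$ is within $2$ of $k+\lfloor\log_2(i-k+2)\rfloor$, for all $i\geq k\geq2$. For arbitrary quandles from $\LR_k\cap\R_i$ we determine this length up to a factor $O(\log k)$.
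\end{abstract}
\maketitle

\section{Introduction}

Quandles encode the Reidemeister moves in a single binary operation. Joyce \cite{Joyce} and Matveev \cite{Matveev} defined them in order to distinguish knots, and colorings by finite quandles have since become a standard source of computable invariants. This has led to the study of quandles that can be assembled from trivial ones in finitely many steps, much as nilpotent groups are assembled from abelian ones.

Bonatto, Crans, Nasybullov and Whitney \cite{BCNW} compared three such families: the class $\R_n$ of $n$-reductive quandles, the class $\tOS_n$ of quandles whose orbit series reach a point within $n$ steps, and the class $\LR_n$ of $n$-locally reductive quandles. They proved that
\begin{equation}\label{chain}
\R_n\subset\tOS_n\subset\LR_n,
\end{equation}
with strict inclusions for $n\geq2$ \cite[Theorem 5.18]{BCNW}. They also proved that a finite quandle from $\LR_k$ lies in $\tOS_j$ and in $\R_i$ for some $j$ and $i$ \cite[Corollary 5.19]{BCNW}. Their paper ends by asking whether $j$ can be bounded in terms of $k$, and $i$ in terms of $j$ \cite[Question 5.25]{BCNW}. Their finite example with $k=2$ has $j=3$.

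Later work bears on this question in several ways. Darn\'e \cite{Darne} developed the theory of reductive quandles under the name of nilpotent quandles. His description of the free reduced quandles, which are the free objects of $\tOS_2$, shows that $i$ is unbounded when $j=2$. Li, Nasybullov and Yan \cite{LNY} studied which trees arise from the orbit series of finite quandles. That $j$ is unbounded when $k=2$ can be deduced from Razmyslov's theorem that groups of exponent $4$ need not be solvable \cite{Raz}: the core of such a group is $2$-locally reductive, and the orbit of the identity contains the derived subgroup. Finally, a conjugacy class is $2$-locally reductive exactly when it consists of left $3$-Engel elements, and Noce, Tracey and Traustason \cite{NTT} found such an element whose normal closure is not nilpotent. These results do not say how large $j$ can be for given $k$ and $i$.

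Here we address that problem. For $i\geq k\geq2$, let $d(k,i)$ be the least $j$ such that $\LR_k\cap\R_i\subseteq\tOS_j$, and let $\dinv(k,i)$ be the corresponding number for involutory quandles. Our main result, Theorem~\ref{main}, states that
\[
d(2,i)=\lfloor\log_2 i\rfloor+1,\qquad\qquad -1\leq\dinv(k,i)-k-\lfloor\log_2(i-k+2)\rfloor\leq2,
\]
and that, with $\mu=\lfloor\log_2(i/k)\rfloor+2$,
\[
\frac{k}{4\log_2k+12}\,\mu\leq d(k,i)\leq(k-1)\,\mu.
\]
The upper bounds hold for finite and infinite quandles alike, and the lower bounds come from explicit finite quandles of $3\times3$ matrices. We obtain the complete list of the triples of indices with $k=2$. For each fixed $k$ the growth of $d(k,i)$ is logarithmic in $i$, but we do not determine its exact dependence on $k$: a factor of order $\log k$ remains.

The paper is organized as follows. Section~\ref{prelim} recalls what we need about quandles and groups. Section~\ref{upper} contains the upper bounds, first for arbitrary quandles and then for involutory ones. In Section~\ref{lower} we construct the examples. In Section~\ref{relations} we combine these results and state the questions that remain.

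\section{Preliminaries}\label{prelim}

\subsection{Quandles}
A \emph{quandle} is a set $Q$ with an operation $\rhd$ such that $a\rhd a=a$ and each map $L_a:b\mapsto a\rhd b$ is an automorphism of $(Q,\rhd)$. These maps generate the group $\Inn(Q)$, and $gL_ag^{-1}=L_{g(a)}$ for every automorphism $g$. The orbit of $x$ under $\Inn(Q)$ is a subquandle, denoted by $\mathrm{Orb}(x,Q)$. We write $H\cdot x$ for the orbit of $x$ under a subgroup $H$, and $R_b$ for the map $a\mapsto a\rhd b$. The quandle is \emph{involutory} if $L_a^2=1$ for all $a$, and \emph{homogeneous} if its automorphism group is transitive.

We use two standard constructions on a group $B$.
\begin{itemize}
\item The \emph{core} of $B$ is the involutory quandle with $a\rhd b=ab^{-1}a$. Left and right multiplications in $B$ are automorphisms of the core, and
\begin{equation}\label{core}
R_b^{\,n}(a)=(ab^{-1})^{2^n}b.
\end{equation}
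\item For $\varphi\in\mathrm{Aut}(B)$, the \emph{generalized Alexander quandle} $\mathrm{Alex}(B,\varphi)$ has the operation $a\rhd b=a\varphi(a^{-1}b)$. Left multiplications in $B$ are automorphisms of this quandle.
\end{itemize}

\subsection{Commutators and powers in groups}
We write $[g,h]=ghg^{-1}h^{-1}$, and $H^n$ for the subgroup generated by the $n$-th powers of the elements of $H$. The lower central series of a group $G$ is $G=\gamma_1\geq\gamma_2\geq\cdots$, and $[\gamma_a,\gamma_b]\leq\gamma_{a+b}$. If $G$ is generated by elements of order at most $2$, then
\begin{equation}\label{squares}
\gamma_a^2\leq\gamma_{a+1}\qquad\text{for all }a\geq1.
\end{equation}

Two classical facts are needed in Section~\ref{invol}. The first is the Hall--Petresco formula \cite[Appendix A]{DDMS}: for $w,v\in G$ and $n\geq1$,
\begin{equation}\label{HP}
w^nv^n=(wv)^n\,c_2^{\binom n2}c_3^{\binom n3}\cdots c_n^{\binom nn},\qquad\text{where }c_h\in\gamma_h(\langle w,v\rangle).
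\end{equation}
The second is Lazard's description of the Jennings series \cite[Theorem 11.2]{DDMS}. It shows that the normal subgroups $\J_n=\prod_{a2^e\geq n}\gamma_a^{2^e}$ satisfy
\begin{equation}\label{jennings}
\J_1=G,\qquad \J_n^2\leq\J_{2n}.
\end{equation}

\subsection{Reductivity and orbit series conditions}
A quandle $Q$ belongs to $\R_n$ if every composite $R_{c_n}\cdots R_{c_1}$ is a constant map, and to $\LR_n$ if $R_b^{\,n}(a)=b$ for all $a,b\in Q$. By a theorem of Jedli\v cka, Pilitowska and Zamojska-Dzienio (see \cite[Proposition 3.2]{BCNW}),
\begin{equation}\label{nilp}
Q\in\R_n\quad\text{if and only if}\quad\gamma_n(\Inn(Q))=1.
\end{equation}

An \emph{orbit series} is a sequence of subquandles, starting with $Q$, in which each term is an orbit of the previous one. The class $\tOS_n$ consists of the quandles in which every orbit series reaches a single point within $n$ steps. The \emph{principal orbit series} of $x\in Q$ is
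\[
Q_0=Q,\qquad Q_{m+1}=\mathrm{Orb}(x,Q_m).
\]
Up to its $n$-th step, any orbit series agrees with the principal orbit series of an element of the term reached at that step. So $Q\in\tOS_n$ if and only if $Q_n=\{x\}$ for every choice of $x$.

A surjective homomorphism of quandles induces a surjection of the inner automorphism groups, and it maps principal orbit series onto principal orbit series. For $n\geq2$ the orbits of $\gamma_n(\Inn(Q))$ form a congruence, and this subgroup acts trivially on the quotient. See \cite[Section 2.2 and Lemma 5.1]{BCNW}.

Let $\ell(Q)$, $t(Q)$ and $r(Q)$ be the least $n\geq1$ for which $Q$ belongs to $\LR_n$, $\tOS_n$ and $\R_n$, respectively. Then $\ell(Q)\leq t(Q)\leq r(Q)$ by \eqref{chain}, and $\ell(Q)=1$ only for trivial quandles. The three classes are closed under finite direct products and homomorphic images (see \cite[Proposition 5.2]{BCNW} for $\tOS_n$). Hence each index of $P\times Q$ is the maximum of the corresponding indices of $P$ and $Q$.

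\section{Orbit series in locally reductive quandles}\label{upper}

Throughout this section $Q_0\supseteq Q_1\supseteq\cdots$ is the principal orbit series of an arbitrary element $x\in Q$. We put $G=\Inn(Q)$, $\gamma_n=\gamma_n(G)$, and
\[
\sigma=L_x,\qquad u_a=L_a\sigma^{-1},\qquad N_m=\langle\setof{u_a}{a\in Q_m}\rangle.
\]
Since $\sigma u_a\sigma^{-1}=u_{\sigma(a)}$, the element $\sigma$ normalizes each $N_m$.

\subsection{Arbitrary quandles}
We first translate the orbit series into the group $G$.

\begin{lemma}\label{translate}
For all $m\geq0$, $g\in G$ and $a\in Q$ the following hold.
\begin{enumerate}
\item[(i)] $Q_{m+1}=N_m\cdot x$.
\item[(ii)] $u_{g(x)}=[g,\sigma]$ and $R_x(a)=u_a(x)$. In particular, $u_{R_x(a)}=[u_a,\sigma]$.
\item[(iii)] $N_{m+1}$ is generated by the elements $[h,\sigma]$ with $h\in N_m$. It is the normal closure in $N_m$ of $\setof{u_{R_x(b)}}{b\in Q_m}$.
\end{enumerate}
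\end{lemma}

\begin{proof}
The maps $L_b$ with $b\in Q_m$ generate $N_m\langle\sigma\rangle$, and $\sigma$ fixes $x$. This gives (i). Part (ii) follows from $L_{g(x)}=g\sigma g^{-1}$ and $\sigma(x)=x$. Together they give the first assertion of (iii). The identity
\begin{equation}\label{cocycle}
[hg,\sigma]=h[g,\sigma]h^{-1}\,[h,\sigma]
\end{equation}
shows that $N_{m+1}$ is normal in $N_m$. It also shows that each $[h,\sigma]$ with $h\in N_m$ is a product of $N_m$-conjugates of elements $[u_b,\sigma]^{\pm1}$ with $b\in Q_m$.
\end{proof}

The next lemma refines the idea behind \cite[Proposition 5.21]{BCNW}, where an orbit series is shown to spend at most $k$ steps in each abelian layer of a solvable quandle from $\LR_k$. Saving one step per layer is what makes our bound exact for $k=2$.

\begin{lemma}\label{doubling}
Let $m,w\geq1$ and suppose that $Q_m\subseteq\gamma_w\cdot x$. Then $Q_{m+1}\subseteq\gamma_{w+1}\cdot x$. If $Q\in\LR_k$ with $k\geq2$, then also $Q_{m+k-1}\subseteq\gamma_{2w+1}\cdot x$.
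\end{lemma}

\begin{proof}
By Lemma~\ref{translate}(ii) we have $N_m\leq\gamma_{w+1}$, and the first claim follows from Lemma~\ref{translate}(i).

For the second claim, pass to the quotient of $Q$ by the orbits of $\gamma_{2w+1}$. We may thus assume that $\gamma_{2w+1}=1$, and we must show that $Q_{m+k-1}=\{x\}$. Now $N_m$ commutes with $\gamma_w$, and in particular it is abelian.

Let $S$ be the stabilizer of $x$ in $N_m$. Since $Q_m\subseteq\gamma_w\cdot x$, the group $S$ fixes $Q_m$ pointwise, so it is the kernel of the action of $N_m$ on $Q_m$. The group $N_{m-1}$ normalizes $N_m$ and preserves $Q_m$. Hence it normalizes $S$.

The map $\delta:v\mapsto[v,\sigma]$ is an endomorphism of the abelian group $N_m$, and $N_{m+c}=\delta^c(N_m)$ for all $c\geq0$ by Lemma~\ref{translate}(iii). If $g\in N_{m-1}$, then $[g,\sigma]$ lies in $N_m$ and so centralizes it. Therefore the conjugations by $g$ and by $\sigma$ commute on $N_m$, and $\delta$ commutes with conjugation by $g$.

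The group $N_m$ is generated by the $N_{m-1}$-conjugates of the elements $u_{R_x(a)}$ with $a\in Q_{m-1}$. By Lemma~\ref{translate}(ii), the element
\[
\delta^{k-2}(u_{R_x(a)})=u_{R_x^{k-1}(a)}
\]
sends $x$ to $R_x^k(a)=x$, so it lies in $S$. It follows that $N_{m+k-2}=\delta^{k-2}(N_m)\leq S$, and $Q_{m+k-1}=N_{m+k-2}\cdot x=\{x\}$.
\end{proof}

\begin{proposition}\label{generalupper}
Let $k\geq2$ and $n\geq1$. If $i<2^{n-1}k$, then $\LR_k\cap\R_i\subseteq\tOS_{n(k-1)}$.
\end{proposition}

\begin{proof}
Let $Q\in\LR_k\cap\R_i$. Since $Q_1=\gamma_1\cdot x$, the first part of Lemma~\ref{doubling} gives $Q_{k-1}\subseteq\gamma_{k-1}\cdot x$. By the second part and induction on $n$,
\[
Q_{n(k-1)}\subseteq\gamma_{2^{n-1}k-1}\cdot x.
\]
The group on the right is trivial by \eqref{nilp}.
\end{proof}

\subsection{Involutory quandles}\label{invol}
For involutory quandles the contribution of $k$ is additive rather than multiplicative. We adapt the basic mechanism of the powerful $2$-groups of Lubotzky and Mann \cite{LM}, in which commutators are absorbed by fourth powers.

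\begin{lemma}\label{powerful}
Let $Q$ be involutory, let $M$ be a normal subgroup of $G$, and let $b\geq1$. Then
\[
[\J_{2^b},M]\leq M^4\,\gamma_{2^{b-1}+2}.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $K$. The group $\J_{2^b}$ is generated by the elements $w^n$ with $w\in\gamma_a$ and $an=2^b$. Take such an element and let $z\in M$. Put $v=w^{-1}zwz^{-1}$, so that $zw^nz^{-1}=(wv)^n$.

Apply \eqref{HP} and set $c_1=v$. We have $v\in M\cap\gamma_{a+1}$, and the derived subgroup of $\langle w,v\rangle$ is generated by conjugates of $[w,v]$. Hence $c_h\in M\cap\gamma_{ha+1}$ for $1\leq h\leq n$.

Since $n$ is a power of $2$, the coefficient $\binom nh$ is divisible by $4$ unless $h=n$ or $h=n/2$. If $h=n$, then $c_h\in\gamma_{2^b+1}\leq K$. If $h=n/2$, then $\binom nh$ is even and $c_h^2\in\gamma_{2^{b-1}+1}^2\leq K$ by \eqref{squares}. So $c_h^{\binom nh}\in K$ for every $h$, and $(wv)^n\equiv w^n$ modulo $K$.
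\end{proof}

\begin{proposition}\label{invupper}
Let $Q\in\LR_k\cap\R_i$ be involutory, where $k\geq2$. If $b\geq1$ and $2^{b-1}\geq i-k$, then $Q\in\tOS_{b+k}$.
\end{proposition}

\begin{proof}
Since $\sigma$ inverts $u_a=L_a\sigma$, Lemma~\ref{translate}(ii) gives $u_{R_x(a)}=u_a^2$. Hence $u_a^{2^k}=u_x=1$ for all $a\in Q$. By Lemma~\ref{translate}(iii) we have $N_{m+1}\leq N_m^2$, and so $N_m\leq\J_{2^m}$ by \eqref{jennings}.

Let $Z$ be the set of all $G$-conjugates of the elements $u_a^2$ with $a\in Q_{b-1}$. For $e\geq0$ consider the normal subgroup $M_e=\langle\setof{z^{2^e}}{z\in Z}\rangle$. Then
\[
N_b\leq M_0,\qquad M_e\leq\J_{2^{b+e}},\qquad M_{k-1}=1.
\]
Put $w=2^{b-1}$. We claim that
\begin{equation}\label{step}
M_e^2\leq M_{e+1}\,\gamma_{w+e+2}.
\end{equation}
The quotient of $M_e$ by $M_{e+1}[M_e,M_e]$ is abelian and is generated by elements of order at most $2$. Using Lemma~\ref{powerful} and the inequality $2^{b+e-1}\geq w+e$, we obtain
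\[
M_e^2\leq M_{e+1}[M_e,M_e]\leq M_{e+1}\,M_e^4\,\gamma_{w+e+2}.
\]
Thus the image $X$ of $M_e^2$ in the nilpotent group $G/M_{e+1}\gamma_{w+e+2}$ satisfies $X=X^2$. By \eqref{squares} it lies in every term of the lower central series of this group. So $X=1$, which proves \eqref{step}.

We now show by induction on $e$ that $N_{b+e}\leq M_e\gamma_{w+e+1}$. This holds for $e=0$. The factor $\gamma_{w+e+1}/\gamma_{w+e+2}$ is central and has exponent at most $2$, so the induction hypothesis and \eqref{step} give
\[
N_{b+e+1}\leq(M_e\gamma_{w+e+1})^2\leq M_e^2\,\gamma_{w+e+2}\leq M_{e+1}\gamma_{w+e+2}.
\]
For $e=k-1$ we get $N_{b+k-1}\leq\gamma_{w+k}\leq\gamma_i=1$. Therefore $Q_{b+k}=\{x\}$.
\end{proof}

\section{Quandles with long orbit series}\label{lower}

Let $I_n$ be the ideal generated by $\eps_1,\dots,\eps_n$ in $\F[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$. Every element of $I_n$ has square zero, while $I_n^{\,n}\neq0$ and $I_n^{\,n+1}=0$. Such coefficient rings are a familiar tool in Engel problems. For instance, in \cite{NTT} they are combined with a simple three-dimensional Lie algebra over $\F$.

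For a commutative nil ring $I$, let $U(I)$ be the group $1+\Mat(I)$. We denote the matrix units by $E_{ab}$, and we put $e_{ab}(\alpha)=1+\alpha E_{ab}$ for $a\neq b$.

\subsection{Quandles of symmetric matrices}
Let $I$ be a commutative $\F$-algebra without identity in which every element has square zero. Define $S(I)\subseteq U(I)$ as the set of the matrices
\[
s(\alpha,\beta,\theta)=\begin{pmatrix}1&\alpha&\beta\\ \alpha&1&\theta\\ \beta&\theta&1\end{pmatrix},\qquad\alpha,\beta,\theta\in I.
\]

\begin{proposition}\label{symmetric}
The set $S(I)$ is a subquandle of the core of $U(I)$. It is homogeneous and $2$-locally reductive, and the $m$-th term of the principal orbit series of $1$ is $S(I^{2^m})$.
\end{proposition}

\begin{proof}
Write $a=s(\alpha,\beta,\theta)=1+A$. Direct multiplication gives
\[
a^2=1+A^2=s(\beta\theta,\alpha\theta,\alpha\beta),\qquad A^3=0.
\]
Hence $a^4=1$, and $a^{-1}=1+A+A^2$ lies in $S(I)$. For $g\in U(I)$ and $b\in S(I)$, the matrix $gbg^T$ is symmetric and its $c$-th diagonal entry is $\sum_h g_{ch}^2b_{hh}=1$. So $gbg^T\in S(I)$. In particular $a\rhd b=ab^{-1}a^T\in S(I)$, and each map $b\mapsto gbg^T$ is an automorphism of the quandle $S(I)$. These automorphisms act transitively, because
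\begin{equation}\label{cholesky}
s(\alpha,\beta,\theta)=gg^T\qquad\text{for}\qquad g=\begin{pmatrix}1&0&0\\ \alpha&1&0\\ \beta&\theta+\alpha\beta&1\end{pmatrix}.
\end{equation}
Since $R_1^2(a)=a^4=1$, homogeneity gives $S(I)\in\LR_2$.

For the last assertion it is enough to show that $\mathrm{Orb}(1,S(I))=S(I^2)$. We have $a\rhd b\equiv b$ modulo $I^2$, so the orbit is contained in $S(I^2)$. Conversely, $L_aL_1(b)=aba^T$. So the orbit contains $gg^T$ for every $g$ in the subgroup $H\leq U(I)$ generated by $S(I)$. The identity
\[
s(\alpha,0,0)\,s(0,\beta,0)=s(\alpha,\beta,0)\,e_{23}(\alpha\beta)
\]
shows that $e_{23}(\alpha\beta)\in H$. Taking products and permuting the indices, we see that $H$ contains all elementary matrices over $I^2$. Hence it contains all lower unitriangular matrices over $I^2$, and by \eqref{cholesky} the orbit contains $S(I^2)$.
\end{proof}

To treat larger $k$, we lift these quandles to characteristic $2^{k-1}$.

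\begin{proposition}\label{lift}
For $k\geq2$ and $m\geq1$ there is a finite involutory quandle $S_{k,m}$ with
\[
\ell(S_{k,m})\leq k,\qquad t(S_{k,m})\geq m+k-1,\qquad r(S_{k,m})\leq2^m+k-2.
\]
\end{proposition}

\begin{proof}
Put $n=2^m$ and $E=(\Z/2^{k-1}\Z)[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$. Let $I$ be the ideal generated by the variables, so that $I/2I=I_n$. Let $Q=S_{k,m}$ be the set of the symmetric matrices in $U(I)$ whose reduction modulo $2$ lies in $S(I_n)$. This is a subquandle of the core of $U(I)$, and reduction is a surjective homomorphism $Q\to S(I_n)$.

Let $a,b\in Q$. By Proposition~\ref{symmetric} and \eqref{core}, we have $(ab^{-1})^4\equiv1$ modulo $2$. Squaring $k-2$ times gives $(ab^{-1})^{2^k}\equiv1$ modulo $2^{k-1}$. So $Q\in\LR_k$.

Let $P=I+2E$. Suppose that $a,a'\in Q$ and that $X=a'-a$ has its entries in $IP^e$. Then
\[
a'\rhd b-a\rhd b=2X+X(b^{-1}a-1)+(ab^{-1}-1)X+Xb^{-1}X
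\]
has its entries in $IP^{e+1}$. Any two elements of $Q$ are congruent modulo $I$, and $IP^{n+k-2}=0$ because $I^{n+1}=0$ and $2^{k-1}=0$. So $Q\in\R_{n+k-2}$.

Finally, consider the principal orbit series of $1$. Let $W=\eps_1\cdots\eps_n(E_{12}+E_{21})$. The term $Q_m$ maps onto $S(I_n^{\,n})$, so it contains a matrix $a=1+W+2C$ with $C\in\Mat(I)$. Since $\eps_1\cdots\eps_nI=0$, for all $c\geq0$ and all $C\in\Mat(I)$ we have
\[
\bigl(1+2^c(W+2C)\bigr)^2=1+2^{c+1}\bigl(W+2(C+2^cC^2)\bigr).
\]
Therefore $R_1^{k-2}(a)=a^{2^{k-2}}=1+2^{k-2}W\neq1$. This element lies in $Q_{m+k-2}$, since $R_1$ maps each term of the series into the next one. So $t(Q)\geq m+k-1$.
\end{proof}

\subsection{Generalized Alexander quandles}
In Proposition~\ref{symmetric} the coefficient ideal is squared at every step of the orbit series. An automorphism of order $q$ slows this down by a factor of $q/2$.

\begin{proposition}\label{shift}
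Let $q=2^s$ with $s\geq1$, and let $m\geq0$. There is a finite generalized Alexander quandle $Q$ with
\[
\ell(Q)\leq q(s+4),\qquad t(Q)\geq\frac q2\,(m+2),\qquad r(Q)\leq2^mq.
\]
\end{proposition}

\begin{proof}
Put $n=2^m$ and $I=I_n$. Let $O$ be the algebra of all functions $\Z/q\Z\to\F$, let $\varphi$ be the cyclic shift on $O$, and let $\Delta=1+\varphi$. Then $\Delta^q=1+\varphi^q=0$. We let $\varphi$ and $\Delta$ act entrywise on matrices over $I\otimes O$, and we set
\[
Q=\mathrm{Alex}(U(I\otimes O),\varphi),\qquad\delta(g)=R_1(g)=g\varphi(g)^{-1}.
\]
For every ideal $K$ of $I$ and every $X\in\Mat(K\otimes O)$,
\begin{equation}\label{linear}
\delta(1+X)\equiv1+\Delta X\pmod{K^2\otimes O}.
\end{equation}

We first bound $\ell(Q)$. For $g\in Q$, let $K$ be the ideal of $I$ generated by the $9q$ values of the entries of $g-1$. Its generators have square zero, so $K^{9q+1}=0$. By \eqref{linear}, the map $\delta^q$ sends $U(K^e\otimes O)$ into $U(K^{2e}\otimes O)$. Since $2^{s+4}=16q>9q$, we get $\delta^{q(s+4)}(g)=1$. By homogeneity, $\ell(Q)\leq q(s+4)$.

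Next we bound $r(Q)$. The ideals
\[
I^e\otimes\Delta^cO+I^{e+1}\otimes O\qquad(1\leq e\leq n,\ 0\leq c\leq q)
\]
form a chain $I\otimes O=P_0\supseteq P_1\supseteq\dots\supseteq P_{qn}=0$. The subgroups $U(P_c)$ are normal, and $\delta(U(P_c))\subseteq U(P_{c+1})$ by \eqref{linear}. Since $(gz)\rhd b=g\,\delta(z)\,\varphi(g^{-1}b)$, each map $R_b$ sends elements that are congruent modulo $U(P_c)$ to elements that are congruent modulo $U(P_{c+1})$. So $r(Q)\leq qn$.

It remains to follow the principal orbit series of $1$. The map $L_gL_1^{-1}$ is left multiplication by $\delta(g)$. By Lemma~\ref{translate}(i), $Q_{c+1}$ is therefore the subgroup generated by $\delta(Q_c)$. It is normal in $Q_c$, because $\delta(g'g)=g'\delta(g)g'^{-1}\delta(g')$.

Suppose that $Q_c$ contains all elementary matrices over $K\otimes O$, where $K$ is an ideal of $I$. Put $h=q/2$, let $f\in O$ be the indicator function of a point, and let $\alpha,\beta\in K$. The map $\delta$ acts on an elementary matrix by applying $\Delta$ to its off-diagonal entry. Hence
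\[
e_{12}(\alpha\otimes\Delta^hf)\in Q_{c+h},\qquad e_{23}(\beta\otimes\Delta^{h-1}f)\in Q_{c+h-1}.
\]
Since $h$ is a power of $2$,
\[
\Delta^hf\cdot\Delta^{h-1}f=(f+\varphi^hf)(f+\varphi f+\dots+\varphi^{h-1}f)=f.
\]
So the commutator of the two matrices is $e_{13}(\alpha\beta\otimes f)$, and it lies in $Q_{c+h}$ by normality. Taking products and permuting the indices, we conclude that $Q_{c+h}$ contains all elementary matrices over $K^2\otimes O$.

By induction, $Q_{mh}$ contains $e_{12}(\eps_1\cdots\eps_n\otimes f)$. Since $\Delta^{q-1}f\neq0$, the term $Q_{mh+q-1}$ is not a single point. So $t(Q)\geq mh+q$.
\end{proof}

\section{Reductivity, local reductivity and the length of orbit series}\label{relations}

We now compare the bounds of the previous two sections. Recall that $d(k,i)$ is the maximum of $t(Q)$ over all $Q\in\LR_k\cap\R_i$, and that $\dinv(k,i)$ is the maximum over the involutory quandles in this class.

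\begin{theorem}\label{main}
Let $i\geq k\geq2$. Put $\lambda=\lfloor\log_2(i-k+2)\rfloor$ and $\mu=\lfloor\log_2(i/k)\rfloor+2$. Then
\begin{enumerate}
\item[(i)] $d(2,i)=\dinv(2,i)=\lfloor\log_2i\rfloor+1$, so $\LR_2\cap\R_i\subseteq\tOS_j$ if and only if $i<2^j$;
\item[(ii)] $k+\lambda-1\leq\dinv(k,i)\leq k+\lambda+2$;
\item[(iii)] $\dfrac{k}{4\log_2k+12}\,\mu\leq d(k,i)\leq(k-1)\,\mu$.
\end{enumerate}
The same statements hold if only finite quandles are considered.
\end{theorem}

\begin{proof}
Since $i<2^{\mu-1}k$, the upper bound in (iii) follows from Proposition~\ref{generalupper}. Since $2^{\lambda+1}>i-k$, the upper bound in (ii) follows from Proposition~\ref{invupper} with $b=\lambda+2$. Since $2^\lambda+k-2\leq i$, the quandle $S_{k,\lambda}$ of Proposition~\ref{lift} gives the lower bound in (ii). For $k=2$, the lower bound in (ii) and the upper bound in (iii) are both equal to $\lfloor\log_2i\rfloor+1$. This proves (i).

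It remains to prove the lower bound in (iii). If $k<10$, then the coefficient of $\mu$ is less than $1$, and $d(k,i)\geq d(2,i)\geq\mu$ by (i). If $k\geq10$, let $s\geq1$ be maximal with $2^s(s+4)\leq k$, and put $q=2^s$. Then $k\geq5q$, so $s+2\leq\log_2k$. By the maximality of $s$,
\[
k<2q(s+5)\leq2q(\log_2k+3).
\]
Apply Proposition~\ref{shift} with $m=\mu-2$. As $2^mq\leq2^mk\leq i$, we obtain a quandle $Q\in\LR_k\cap\R_i$ with $t(Q)\geq q\mu/2>k\mu/(4\log_2k+12)$. All the quandles used for the lower bounds are finite.
\end{proof}

To list all the possible indices when $k=2$, we need to increase $r$ while keeping $\ell$ and $t$ fixed. The following example is a finite involutory substitute for the free reduced quandles of \cite{Darne}.

\begin{example}\label{reduced}
Let $n\geq2$ and $E=\F\oplus I_n$. On $\{1,\dots,n\}\times E$ define
\[
(a,v)\rhd(b,w)=(b,\,w+\eps_a(v+w)).
\]
On the second coordinate, $L_{(a,v)}$ is the homothety with center $v$ and ratio $1+\eps_a$, so this is an involutory quandle. The operation descends to the set $P_n$ of the pairs $(a,v)$ with $v\in E/\eps_aE$. The pairs in $P_n$ with a given first coordinate form a trivial subquandle, which is a union of orbits. Hence $t(P_n)\leq2$.

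After one map $R_{(b,w)}$ is applied, any two elements have the same first coordinate, and their second coordinates differ by an element of $I_n$. Each further such map multiplies the difference by one of the variables. Since $I_n^{\,n}\subseteq\eps_bE$ for all $b$, we have $P_n\in\R_n$. On the other hand, $R_{(n,0)}\cdots R_{(2,0)}$ sends $(1,v)$ to $(n,\eps_1\cdots\eps_{n-1}v)$ and is not constant. Therefore $r(P_n)=n$ and $\ell(P_n)=t(P_n)=2$.
\end{example}

\begin{corollary}\label{spectrum}
Let $j\geq2$. There is a quandle $Q$ with $(\ell(Q),t(Q),r(Q))=(2,j,i)$ if and only if $i\geq2^{j-1}$. In this case $Q$ can be chosen finite and involutory.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{main}(i). Suppose that it holds. By Proposition~\ref{lift} and Theorem~\ref{main}(i), the quandle $S_{2,j-1}$ has $\ell=2$, $t=j$ and $r\leq2^{j-1}$. So $Q=S_{2,j-1}\times P_i$ has the required indices.
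\end{proof}

The dihedral quandle of order $2^k$ has $\ell=t=r=k$ \cite[Example 4.1 and Corollary 5.20]{BCNW}. Taking direct products with it, we obtain the following statement.

\begin{corollary}
If $2\leq k\leq j$ and $i\geq2^{j-1}$, then some finite involutory quandle $Q$ has $(\ell(Q),t(Q),r(Q))=(k,j,i)$. In particular, both parts of \cite[Question 5.25]{BCNW} have a negative answer, for every $k\geq2$ and every $j\geq2$.
\end{corollary}

Theorem~\ref{main} leaves two gaps when $k\geq3$. In the involutory case only an additive constant is undetermined.

\begin{question}
Is $\dinv(k,i)=k-1+\lfloor\log_2(i-k+2)\rfloor$ for all $i\geq k\geq2$?
\end{question}

For every fixed $k$, the ratio $\dinv(k,i)/\log_2i$ tends to $1$ as $i\to\infty$. For arbitrary quandles, the number $c_k=\limsup_{i\to\infty}d(k,i)/\log_2i$ lies between $k/(4\log_2k+12)$ and $k-1$, so it is unbounded as $k$ grows.

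\begin{question}
Does $c_k$ have order $k$, order $k/\log k$, or an intermediate order of growth?
\end{question}

\end{document}
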